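\documentclass[a4paper, 10pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\card}[1]{|{#1}|}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\M}{M}

\title{Counting approach to the MacWilliams Extension Theorem\\
for codes over matrix modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dyshko determined the least length at which a linear Hamming isometry over a
matrix module alphabet can fail to extend to a monomial map. We give a short
proof of this theorem from linear algebra alone. An unextendable isometry
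yields a polynomial whose roots are found by counting tuples of vectors. Its
value at $-1$ bounds the code length, and its value at $0$ restricts the
alphabet. A family of triangular matrices attains the bound. We also give a
proof without characters of Dyshko's extension theorem for MDS codes.
\end{abstract}

\section{Introduction}
MacWilliams \cite{macwilliams} showed that a weight-preserving linear map
between codes over a finite field can only permute and rescale the
coordinates. Over a module alphabet this may fail, and one can ask how long a
counterexample has to be.

Fix a ring $R$ with identity and a finite nonzero left $R$-module $A$. A
\emph{code} is a submodule $C \subseteq A^n$, and $\wt(c)$ is the number of
nonzero coordinates of a word $c$. An \emph{isometry} is a map
$f \in \Hom_R(C,A^n)$ that preserves $\wt$. We call $f$ \emph{extendable} if it
is the restriction of a \emph{monomial} map
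\begin{equation*}
(a_1,\dots,a_n) \mapsto \big(g_1(a_{\pi(1)}),\dots,g_n(a_{\pi(n)})\big),
\qquad \pi \in S_n,\quad g_i \in \Aut_R(A).
\end{equation*}
The alphabet has the \emph{extension property} if all isometries, of all
lengths, are extendable.

Wood \cite{wood-equivalence, wood-foundations} proved that the module of
$m \times k$ matrices over the ring of $m \times m$ matrices has the extension
property exactly when $k \leq m$. The main result of Dyshko's paper
\cite{dyshko} adds the exact threshold for the length.

\begin{theorem}[see {\cite[Proposition 2]{dyshko}}]\label{thm-main}
Let $m,k \geq 1$, $R = \M_m(\F)$, $A = \M_{m \times k}(\F)$ and
$N = \prod_{j=1}^m (1+q^j)$.
\begin{enumerate}
\item[(a)] For $k \leq m$, every isometry is extendable.
\item[(b)] Every isometry of a code of length $n < N$ is extendable.
\item[(c)] For $k > m$, some code of length $N$ has an unextendable isometry.
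\end{enumerate}
\end{theorem}

In \cite{dyshko}, part (a) is derived from the Fourier transform on the
character module. Part (b) is proved by an induction that reconstructs a
shortest counterexample one dimension at a time, using Gaussian coefficients
and the Cauchy binomial theorem. Part (c) relies on Wood's example. Xu, Kan and
Han \cite[Section 5]{xu-kan-han} later treated the length problem through the
M\"obius function of a finite lattice. The same product occurs as the minimum
size of a null design or trade of subspaces, in work of Cho \cite{cho} and
Krotov \cite{krotov} that develops the method of Frankl and Pach
\cite{frankl-pach}. That method is the shortest earlier route to (b) known to
us. One chooses a minimal subspace on which two counts differ, applies M\"obius
inversion below it, inserts the M\"obius function of the subspace lattice,
counts the subspaces of each dimension, and sums by the Cauchy binomial theorem.

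We keep the first of these steps, as well as Dyshko's description of a code by
the kernels of its coordinates. All the other steps are replaced by the fact
that a polynomial is determined by its roots and its leading coefficient
(Lemma~\ref{lemma-polynomial}). This gives (a) and (b) together. For (c) we
index the coordinates by triangular matrices, so that both the length and the
difference of weights are visibly products. The proof is self-contained and
uses no characters, M\"obius function, Gaussian coefficients or $q$-binomial
identities.

The last section is independent of the others. It proves the second result of
\cite{dyshko}, on MDS codes, by comparing a mean with a variance.

\section{Extension criterion}\label{sec-criterion}
In this section and the next, $R$ and $A$ are as in Theorem~\ref{thm-main}. A
word of $A^n$ is an $m \times kn$ matrix, which we write as the list
$[w_1,\dots,w_m]$ of its rows $w_s \in (\F^k)^n$.

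Let $C \subseteq A^n$ be a code and $f \in \Hom_R(C,A^n)$. Consider the vector
space $W = \{ w \mid [w,0,\dots,0] \in C \}$. The matrix unit $E_{st} \in R$
moves row $t$ to position $s$ and erases the other rows. Since the matrix units
preserve $C$ and commute with $f$, the code consists of all words with rows in
$W$, and
\begin{equation*}
f\big([w_1,\dots,w_m]\big) = [\mu(w_1),\dots,\mu(w_m)]
\end{equation*}
for one $\F$-linear map $\mu: W \to (\F^k)^n$. Let $\lambda: W \to (\F^k)^n$ be
the inclusion, let $\lambda_i,\mu_i: W \to \F^k$ be the components of $\lambda$
and $\mu$, and put $V_i = \Ker \lambda_i$, $U_i = \Ker \mu_i$. For a subspace
$X \subseteq W$ define the integer
\begin{equation*}
D(X) = \card{\{ i \mid X \subseteq V_i \}} - \card{\{ i \mid X \subseteq U_i \}}.
\end{equation*}
In these terms the criterion \cite[Proposition 1]{dyshko} takes the following
form.

\begin{proposition}\label{prop-criterion}
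If $f$ is an isometry, then $D(X) = 0$ whenever $\dim X \leq m$. If $D(X) = 0$
for all $X$, then $f$ is extendable.
\end{proposition}
\begin{proof}
Let $w_1,\dots,w_m$ span $X$ and put $c = [w_1,\dots,w_m]$. The $i$th
coordinate of $c$ vanishes exactly when $X \subseteq V_i$, and that of $f(c)$
exactly when $X \subseteq U_i$. So $D(X) = \wt(f(c)) - \wt(c)$, which proves
the first claim.

Suppose that $D$ is identically zero. Then each subspace occurs equally often
among the $V_i$ and among the $U_i$, since a maximal exception $X$ would have
$D(X) \neq 0$. Thus $U_i = V_{\pi(i)}$ for some $\pi \in S_n$. The rule
$\lambda_{\pi(i)}(w) \mapsto \mu_i(w)$ is then an isomorphism between two
subspaces of $\F^k$, and it extends to an automorphism $g_i$ of $\F^k$. Acting
on each row, $g_i$ is an $R$-automorphism of $A$. The monomial map given by
$\pi$ and $g_1,\dots,g_n$ extends $f$.
\end{proof}

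\section{Extension theorem for matrix alphabets}
\begin{lemma}\label{lemma-polynomial}
Let $Y \subseteq W$ be a subspace of dimension $r$, and suppose that $D$
vanishes on all proper subspaces of $Y$. Then, as polynomials in $z$,
\begin{equation}\label{eq-polynomial}
\sum_{i=1}^n z^{\dim (V_i \cap Y)} - \sum_{i=1}^n z^{\dim (U_i \cap Y)}
= D(Y) \prod_{j=0}^{r-1} (z - q^j).
\end{equation}
\end{lemma}
\begin{proof}
The left side has degree at most $r$, and its coefficient of $z^r$ is $D(Y)$.
For $0 \leq j < r$ its value at $z = q^j$ is
\begin{equation*}
\sum_{i=1}^n \card{V_i \cap Y}^j - \sum_{i=1}^n \card{U_i \cap Y}^j
= \sum_{(y_1,\dots,y_j) \in Y^j} D\big(\langle y_1,\dots,y_j \rangle\big) = 0.
\end{equation*}
The first equality counts each tuple once for every $V_i$ or $U_i$ containing
it. The second holds because fewer than $r$ vectors cannot span $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
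\emph{Parts (a) and (b).} Let $f \in \Hom_R(C,A^n)$ be an unextendable
isometry. By Proposition~\ref{prop-criterion} there is a subspace $Y$ with
$D(Y) \neq 0$, and its dimension $r$ exceeds $m$. Take $Y$ minimal, so that
(\ref{eq-polynomial}) holds.

The right side of (\ref{eq-polynomial}) has a nonzero constant term, so some
$V_i \cap Y$ or $U_i \cap Y$ is zero. Then $\lambda_i$ or $\mu_i$ embeds $Y$ in
$\F^k$, and $k \geq r > m$. This proves (a).

At $z = -1$ the left side of (\ref{eq-polynomial}) is a sum of $2n$ terms equal
to $\pm 1$. Hence
\begin{equation*}
2n \geq |D(Y)| \prod_{j=0}^{r-1} (1+q^j) \geq \prod_{j=0}^{m} (1+q^j) = 2N,
\end{equation*}
which proves (b).

\emph{Part (c).} For $0 \leq j \leq m$, let $B_j \subseteq \F^{m+1}$ be the set
of the $q^j$ columns $(a_0,\dots,a_{j-1},1,0,\dots,0)^{\top}$. Since $k > m$,
we can form the $(m+1) \times k$ matrices
\begin{equation*}
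T = (t_0,\dots,t_m,0,\dots,0), \qquad t_j \in B_j \cup \{0\}.
\end{equation*}
There are $\prod_{j=0}^m (1+q^j) = 2N$ of them. Put $\varepsilon(T) = 1$ if $T$
has an even number of nonzero columns, and $\varepsilon(T) = -1$ otherwise.
Switching between the two values of $t_0$ reverses the sign, so each sign
occurs $N$ times. Define $R$-linear maps
$\alpha,\beta: \M_{m \times (m+1)}(\F) \to A^N$ by
\begin{equation*}
\alpha(x) = (xT)_{\varepsilon(T) = 1}, \qquad
\beta(x) = (xT)_{\varepsilon(T) = -1}.
\end{equation*}
The equation $xT = 0$ is a separate condition on each column of $T$, so
\begin{equation*}
\wt(\beta(x)) - \wt(\alpha(x)) = \sum_{T:\, xT = 0} \varepsilon(T)
= \prod_{j=0}^m \big( 1 - \card{\{ t \in B_j \mid xt = 0 \}} \big).
\end{equation*}
The columns $x_0,\dots,x_m \in \F^m$ of $x$ are linearly dependent. Let $x_j$
be the first one that lies in the span of its predecessors (so $j = 0$ if
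$x_0 = 0$). The predecessors are independent, so exactly one $t \in B_j$
satisfies $xt = 0$, and the product is zero.

Thus $\alpha(x)$ and $\beta(x)$ always have the same weight. In particular
$\Ker \alpha = \Ker \beta$, and $f: \alpha(x) \mapsto \beta(x)$ is a
well-defined isometry on the image $C$ of $\alpha$. The coordinate $T = 0$
vanishes identically on $C$. No coordinate vanishes identically on $f(C)$,
because $\varepsilon(T) = -1$ implies $T \neq 0$. Therefore no monomial map
takes $C$ to $f(C)$.
\end{proof}

\begin{example}
Let $m = 1$ and $k = 2$. The coordinates of $\alpha(x)$ are $(0,0)$ and
$(x_0, ax_0 + x_1)$ for $a \in \F$. Those of $\beta(x)$ are $(x_0,0)$ and
$(0, ax_0 + x_1)$ for $a \in \F$. Both words have length $q+1$, and both have
weight $q$ when $x \neq 0$.
\end{example}

\begin{remark}
For families of subspaces of one fixed dimension, the coefficients of
(\ref{eq-polynomial}) are the weight distribution that Krotov \cite{krotov}
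obtains from the eigenspaces of the Grassmann graph. Proving a polynomial
identity by counting linear maps at $z = q^j$ is a classical device, see
Goldman and Rota \cite{goldman-rota}. The saving here comes from applying it
directly to the kernels of the code, so that the coefficients never have to be
computed.
\end{remark}

\begin{remark}
The codes in part (c) are a new presentation of Wood's example
\cite{wood-equivalence, wood-foundations}. There each $i$-dimensional subspace
of $\F^{m+1}$ is assigned the multiplicity $q^{i(i-1)/2}$, which is the number
of our matrices $T$ with that column space. The sets $B_j$ sort the points of a
projective space along a flag, as in Stanley's factorization theorem for
supersolvable lattices \cite{stanley}. Choosing at most one point from each
such set is also the idea behind the proof of that theorem by Hallam and Sagan
\cite{hallam-sagan}.
\end{remark}

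\section{Extension theorem for MDS codes}
Now let $R$ be any ring with identity and $A$ any finite nonzero left
$R$-module. A code $C \subseteq A^n$ is \emph{MDS of dimension} $\ell \geq 1$
if it has $\card{A}^\ell$ words and minimum distance $n - \ell + 1$. Its
projection to any $\ell$ coordinates is then injective, and hence onto
$A^\ell$. The proof of the next theorem in \cite{dyshko} works in the character
module. The one below stays inside the code.

\begin{theorem}[see {\cite[Theorem 5]{dyshko}}]
Every isometry $f$ of an MDS code $C \subseteq A^n$ of dimension $\ell \neq 2$
is extendable.
\end{theorem}
\begin{proof}
The code $f(C)$ has the size and the minimum distance of $C$, so it is also MDS
of dimension $\ell$. Let $\lambda_i(c)$ and $\mu_i(c)$ now denote the $i$th
coordinates of $c$ and $f(c)$. The maps $\lambda_i,\mu_i: C \to A$ are onto, so
their kernels $V_i,U_i$ all have the same size. It suffices to find
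$\pi \in S_n$ with $U_s = V_{\pi(s)}$ for all $s$, for then
$g_s: \lambda_{\pi(s)}(c) \mapsto \mu_s(c)$ is an automorphism of $A$. If
$\ell = 1$, all the kernels are zero. Let $\ell \geq 3$. The $U_s$ are then
distinct, so we only need to show that each $U_s$ lies in some $V_i$.

Put $\theta = 1/\card{A}$ and choose $c \in U_s$ uniformly at random. Let $e$
and $v$ be the mean and the variance of $\wt(c) = \wt(f(c))$. Since
$\ell \geq 3$, the coordinates of $f(c)$ other than the $s$th are uniform and
pairwise independent. Hence $e = (n-1)(1-\theta)$ and $v = \theta e$.

On the other hand, the event $c \in V_i$ has probability
$p_i = 1/\card{\lambda_i(U_s)} \geq \theta$, and $c \in V_i \cap V_j$ has
probability $1/\card{(\lambda_i,\lambda_j)(U_s)} \geq p_i p_j$. All covariances
are therefore nonnegative, so $v \geq \sum_i p_i(1-p_i)$, while
$e = \sum_i (1-p_i)$. This gives
\begin{equation*}
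0 = v - \theta e \geq \sum_{i=1}^n (p_i - \theta)(1 - p_i).
\end{equation*}
No term is negative, so each $p_i$ equals $\theta$ or $1$. They are not all
equal to $\theta$, because $e \neq n(1-\theta)$. Thus some $p_i = 1$, that is,
$U_s \subseteq V_i$.
\end{proof}

\end{document}
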